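\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
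\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}

\title[HPD from a single wall-crossing]{Homological Projective Duality from a single wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ballard, Deliu, Favero, Isik and Katzarkov that an elementary wall-crossing produces a Landau-Ginzburg homological projective dual, with the expected decompositions for linear sections, over any smooth base. We assume neither the wall-crossing theorem for factorizations nor the Isik-Shipman equivalence. The hypotheses of properness and freeness turn out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

The Lefschetz theorems split the cohomology of a hyperplane section into a part inherited from the ambient variety and a part which is new. Kuznetsov's Homological Projective Duality (HPD) \cite{Kuz} does the same for derived categories. Given $X\to\PP(V)$ and a Lefschetz decomposition, it assembles the new parts into a category over $\PP(V^*)$, whose linear sections govern those of $X$. The difficulty in any example is to describe this category.

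Ballard, Deliu, Favero, Isik and Katzarkov described it as a Landau-Ginzburg (LG) model when $X$ lies on one side of an elementary wall-crossing \cite[Theorems 3.1.2 and 3.1.3]{BDFIK}. This covers the Veronese embeddings of $\PP(W)$ of degree at most $\dim W$. Their proof uses several wall-crossings in an auxiliary GIT problem, together with three general theorems: the wall-crossing theorem for factorizations \cite{BFK}, the Isik-Shipman equivalence \cite{Isik,Shi}, and the saturatedness of smooth proper varieties \cite{BvdB}.

In this paper we prove their two theorems without assuming any of the three. Everything is deduced from one comparison, Proposition~\ref{prop:compare}, between the zero locus of a section of a vector bundle and an LG model. A bundle of rank $0$ gives the Lefschetz decomposition, one of rank $1$ gives the dual, and one of rank $r$ gives the linear sections of codimension $r$. Three observations keep the proof short.
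\begin{itemize}
\item The potential vanishes on both unstable strata, so factorizations restrict to ordinary complexes there. The only computation needed for the wall-crossing is Lemma~\ref{lem:contract}, about such complexes. It yields formula~\eqref{eq:hom}, which gives full faithfulness, semi-orthogonality and generation together.
\item By duality, each piece can be split off on either side. The pieces therefore come in the order required by HPD and are admissible, even for singular or non-proper sections. This replaces saturatedness and mutation.
\item On underlying complexes, the right adjoint of the Isik-Shipman functor is restriction to the zero section. The equivalence then reduces to Nakayama's lemma, without linear Koszul duality or singularity categories.
\end{itemize}
Apart from standard homological algebra, we use only the Bia\l ynicki-Birula decomposition, the local cohomology of a smooth subvariety, and the projective bundle formula.

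Much is borrowed from earlier work. The plan of crossing a wall in a total space is that of \cite{BDFIK}, following \cite{HHP,Seg,Shi}. Rennemo \cite{Ren} used it to reprove Kuznetsov's theorem for arbitrary Lefschetz decompositions, with the dual defined as a subcategory of an LG model. The lemmas of Section~\ref{sec:weights} are versions of the window theorems of \cite{BFK,HL}. The local cohomology estimate in them is Teleman's \cite{Tel}, removing one extreme weight at a time goes back to \cite{Kaw,Seg,BFK}, and exchanging the two ends by duality appears in \cite{Orl09}. Proposition~\ref{prop:koszul} is due to Isik and Shipman; see \cite{Hir} for an equivariant version. Our proof of it uses the Koszul factorization, as in \cite{Shi}, and a conservative adjoint, as in \cite{Orl06}. The contribution here is the reduction to one comparison and the brevity of its complete proof.

\section{Background}

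We work over an algebraically closed field of characteristic zero. We write $\V(\mc F)=\op{Spec}\op{Sym}\mc F$, $\PP(\mc F)=\op{Proj}\op{Sym}\mc F$, and $\Db$ for the bounded derived category of coherent sheaves. Restrictions of objects are derived.

\subsection{Factorization categories of LG models}\label{sec:LG}

Let a reductive group $G$ act on a smooth variety $U$, and let $w$ be an invariant section of an equivariant line bundle $\Theta$. A \textsf{factorization} is a diagram of equivariant coherent sheaves $M^0\otimes\Theta^{-1}\to M^{-1}\to M^0$ whose two composites are $w$. The category $\D(\op{coh}[U/G],w)$ is the homotopy category of factorizations modulo the thick subcategory generated by totalizations of short exact sequences. In it, $[2]=-\otimes\Theta$. We use two foundational facts; see \cite[\S3]{BFKker} and \cite[\S\S2--3]{Res}.
\begin{itemize}
\item[(F1)] Factorizations have finite locally free resolutions. These compute pullbacks, tensor products and duals. Duality is an anti-equivalence between the categories for $w$ and $-w$.
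\item[(F2)] Factorizations have finite resolutions with quasi-coherent injective components. The complex $\Hom(M,I)$ computes $\RHom(M,M')$ whenever $I$ totalizes a finite right resolution of $M'$ whose components, twisted by any power of $\Theta$, receive no higher Ext from those of $M$. In particular, $\RHom(M,M')=\RG(\sHom(M,M'))$ for locally free $M$.
\end{itemize}

All our models arise as follows. Let $B$ be the quotient stack of a smooth variety by a reductive group, and let $s$ be a section of a vector bundle $\mc F$ of rank $r$ on $B$. Then $s$ defines a fiberwise linear function $w$ on $\V(\mc F)$. For an open substack $\fU\subset\V(\mc F)$ invariant under dilation, put
\[
\D(\fU,w)=\D(\op{coh}[\fU/\gm],w),
\]
with $\Theta$ given by the identity character of $\gm$.

We treat dilation as a cohomological grading. Let $R=\op{Sym}\mc F$, with $\mc F$ in degree $2$. Taking the two components as even and odd parts, a factorization on $\V(\mc F)$ is a coherent graded $R$-module with an endomorphism $\delta$ of degree $1$ such that $\delta^2=w$. It is bounded below, and it restricts to a complex wherever $w=0$. For $\mc F=0$ we recover $\Db(B)$. Let $o:B\to\V(\mc F)$ be the zero section.

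\begin{proposition}\label{prop:koszul}
Suppose that $s$ is regular, with zero locus $Y$, possibly empty. Then
\[
\kappa:\Db(Y)\to\D(\V(\mc F),w),\qquad C\mapsto C\otimes_{\cO_B}R,
\]
is an equivalence. Moreover, $o_*A\cong\kappa\big((A\otimes\det\mc F)|_Y\big)[-r]$, naturally in $A\in\Db(B)$.
\end{proposition}

\begin{proof}
Let $\Lambda=\bigwedge^\bullet\mc F^*\otimes R$, with $\mc F^*$ in degree $-1$ and $\delta=\iota_s+e\wedge$, where $e\in\mc F^*\otimes\mc F$ is the identity. Each summand of $\delta$ makes $\Lambda$ a Koszul resolution. The two augmentations are morphisms of factorizations
\begin{equation}\label{eq:aug}
\kappa\cO_Y\longleftarrow\Lambda\longrightarrow o_*\det\mc F^*[r].
\end{equation}
Write the kernel of either as $\bigoplus E_l$, so that the relevant summand $\partial$ of $\delta$ is exact and lowers $l$ by one, while the other raises $l$ by one. The subfactorizations $\partial E_l\oplus E_{\geq l}$ form a finite filtration whose quotients are contracted by $\partial^{-1}$. So both maps are isomorphisms in $\D(\V(\mc F),w)$. Tensoring with $A\otimes\det\mc F$ proves the last assertion.

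Let $M$ be a factorization which vanishes in degrees $<n$. Take a finite injective resolution, keep the degrees $\geq n$ of each term, and totalize. The result $I$ is bounded below. Its graded pieces are injective over $\cO_B$, because $R$ is flat. Hence
\[
\Psi M:=\sHom_R(\kappa\cO_Y,I),
\]
the part of $I$ killed by the ideal of $Y$, is a bounded below complex of injective $\cO_Y$-modules. We have $\Hom_R(\kappa C,I)=\Hom_Y(C,\Psi M)$. Also $\op{Ext}^{>0}_R(E\otimes R,I)=\op{Ext}^{>0}_B(E,I)=0$ for every coherent sheaf $E$ on $B$. By (F2), $\Psi M$ represents $\Hom(\kappa(-),M)$.

If $M$ is locally free or of the form $\kappa C$, there are quasi-isomorphisms on $B$
\begin{equation}\label{eq:psi}
\Psi M\to\sHom_R(\Lambda,I)\leftarrow\sHom_R(\Lambda,M)\xrightarrow{\ \phi\mapsto\phi(1)\ }M/R^{>0}M.
\end{equation}
For the first, apply $\sHom_R(-,I)$ to the filtration of the kernel of $\Lambda\to\kappa\cO_Y$, whose terms and quotients have the form $E\otimes R$. The second holds because $\Lambda$ is locally free. For the third, filter the kernel of $\Lambda^*\to R/R^{>0}$ in the same way. The modules involved are flat over $\cO_B$, so tensoring with $M$ preserves exactness.

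Thus $\Psi$ takes values in $\Db(Y)$ and is right adjoint to $\kappa$. For $M=\kappa C$, the maps \eqref{eq:psi} carry the unit to the identity of $C$, so $\kappa$ is fully faithful. It remains to show that $\Psi M=0$ implies $M=0$, since $\Psi$ kills the cone of each counit. Take $M$ locally free. By \eqref{eq:psi}, the graded pieces of the $R^{>0}$-adic filtration on $\sHom_R(M,M)$ are acyclic. This filtration is finite in each degree, so $\sHom_R(M,M)$ is acyclic and $M=0$ by (F2).
\end{proof}

\subsection{Semi-orthogonal decompositions}

We write $\cT=\langle\cT_1,\dots,\cT_n\rangle$ if the $\cT_i$ are full triangulated subcategories which generate $\cT$ and $\Hom(\cT_j,\cT_i)=0$ for $j>i$. The inclusion of $\cT_1$ then has a left adjoint, and that of $\cT_n$ has a right adjoint. A subcategory is \textsf{admissible} if its inclusion has both. A semi-orthogonal sequence of admissible subcategories generates an admissible subcategory \cite{BK}.

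\begin{lemma}\label{lem:restrict}
Let $A,A'$ be perfect complexes or locally free factorizations, and let $\mc G$ be a vector bundle with $\RHom(A,A'\otimes\bigwedge^l\mc G^*)=0$ for all $l>0$. Then restriction to the zero locus of a regular section of $\mc G$ preserves $\RHom(A,A')$.
\end{lemma}

\begin{proof}
Tensor $\sHom(A,A')$ with the Koszul resolution and apply $\RG$.
\end{proof}

\subsection{Elementary wall-crossings}\label{sec:wall}

Let a reductive group $G$ act on a smooth variety $Q$. Fix a one-parameter subgroup $\lambda$, with centralizer $L$, and an $L$-stable connected component $Z$ of its fixed locus. Put
\[
A_\pm=\{q:\lim_{t\to0}\lambda(t)^{\pm1}q\in Z\},\qquad
P_\pm=\{g:\lim_{t\to0}\lambda(t)^{\pm1}g\lambda(t)^{\mp1}\text{ exists}\}.
\]
Then $P_\pm=H_\pm\rtimes L$, where $H_\pm$ consists of the elements with limit $1$. By \cite{BB}, $Z$ and $A_\pm$ are smooth, the limit maps $A_\pm\to Z$ are affine, and along $Z$ the tangent space of $A_\pm$ is spanned by the directions fixed or contracted by $\lambda^{\pm1}$.

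\begin{definition}
These data form an \textsf{elementary wall-crossing} if both maps $G\times^{P_\pm}A_\pm\to Q$ are closed embeddings. We denote the complements of their images by $Q_\pm$.
\end{definition}

Put $\fQ=[Q/G]$, $\fS_\pm=[A_\pm/P_\pm]$ and $\fZ=[Z/L]$. We have closed embeddings $i_\pm:\fS_\pm\to\fQ$ and limit maps $\pi_\pm:\fS_\pm\to\fZ$, and the natural map $\fZ\to\fS_\pm$ is a section of $\pi_\pm$. The action of $\lambda$ splits $\Db(\fZ)=\bigoplus_j\cC_j$ according to weight. We choose the sign so that functions on $A_+$ have weights $\geq0$.

The \textsf{weights} of a complex or factorization are those occurring in the cohomology of its restriction to $\fZ$. Along $Z$, the normal bundle $\mc N_\pm$ of $\fS_\pm$ is a quotient of that of $A_\pm$. So $\mc N_+$ has positive weights and $\mc N_-$ has negative weights. Let $\pm\eta_\pm$ be the weight of $\det\mc N_\pm$, and put
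\[
\mu=\eta_+-\eta_-.
\]
In the notation of \cite{BDFIK}, $\eta_\pm=-t(\mathfrak K^\pm)$.

\begin{lemma}\label{lem:total}
Let $\mc F$ be a vector bundle of rank $r$ on $\fQ$, all of whose weights equal $d>0$. Then $\lambda$ and the copy of $Z$ in the zero section define an elementary wall-crossing of $\V(\mc F)$. Its strata are $\V(\mc F|_{\fS_+})$ and $o(\fS_-)$, and $\eta_+,\eta_-$ are replaced by $\eta_+,\eta_-+rd$. The function $w$ defined by any section of $\mc F$ vanishes on both strata.
\end{lemma}

\begin{proof}
On a $\lambda$-invariant neighborhood of a point of $Z$, the bundle $\mc F$ has a basis of weight $d$, so $\lambda(t)$ scales the fiber coordinates by $t^d$. Hence the two contracting loci are $\V(\mc F|_{A_+})$ and $o(A_-)$. This gives the strata and their weights. Sections of $\mc F|_{A_+}$ have weights $\geq d$, so an invariant section vanishes on $\fS_+$. Finally, $w$ vanishes on the zero section.
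\end{proof}

\subsection{Homological Projective Duality}

Let $S$ be a smooth variety, $\mc E$ a vector bundle of rank $N$ on $S$, and $f:X\to\PP(\mc E)$ a morphism. Put $\Pd=\PP(\mc E^*)$. The \textsf{universal hyperplane section} $\mc X\subset X\times_S\Pd$ is the divisor cut out by the tautological section of $f^*\cO(1)\boxtimes\cO(1)$.

A \textsf{Lefschetz decomposition} has the form $\Db(X)=\langle\mc A_0,\mc A_1(1),\dots,\mc A_{\ell-1}(\ell-1)\rangle$, with $\mc A_0\supset\mc A_1\supset\cdots$ admissible and twists by $f^*\cO(1)$. A \textsf{dual Lefschetz decomposition} of a category over $\Pd$ has the form $\langle\dots,\mc B_1(-1),\mc B_0\rangle$, with $\mc B_0\supset\mc B_1\supset\cdots$ admissible. A functor is \textsf{linear} over a variety if it commutes with tensoring by perfect complexes pulled back from that variety.

\begin{definition}[\cite{BDFIK}]
An LG model over $\Pd$ is a \textsf{weak homological projective dual} of $f$ if its category $\mc D$ has a $\Pd$-linear embedding into $\Db(\mc X)$ such that
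\[
\Db(\mc X)=\langle\mc D,\mc A_1(1)\boxtimes\Db(\Pd),\dots,\mc A_{\ell-1}(\ell-1)\boxtimes\Db(\Pd)\rangle,
\]
with admissible components. Here $\boxtimes$ denotes the subcategory generated by the exterior products restricted to $\mc X$.
\end{definition}

\section{Homological Projective Duality and wall-crossing}

\subsection{Lefschetz decompositions and their duals}

Fix an elementary wall-crossing, a morphism $\fQ\to S$, and an $S$-morphism $f:X=[Q_+/G]\to\PP(\mc E)$. Assume that $f^*\cO(1)$ extends to a line bundle $\mc M$ on $\fQ$ of weight $d$, where $0<d\leq\mu$. Assume also that $\fS_+$ has codimension at least $2$. This is used only to extend the map $\mc E\to f^*\cO(1)$ to a map $\mc E\to\mc M$ on $\fQ$.

Let $\cZ_j^+\subset\Db(X)$ be the image of $\cC_j$ under $\Upsilon C=(i_{-*}\pi_-^*C)|_X$, and put $\ell=\lceil\mu/d\rceil$.

\begin{proposition}\label{prop:lef}
The functor $\Upsilon$ is fully faithful on each $\cC_j$. There is an embedding of $\Db([Q_-/G])$ into $\Db(X)$ for which
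\begin{align*}
\mc A_0&=\langle\Db([Q_-/G]),\cZ_0^+,\dots,\cZ^+_{d-1}\rangle,\\
\mc A_i&=\langle\cZ_j^+:0\leq j<\min(d,\mu-id)\rangle\qquad(0<i<\ell)
\end{align*}
form a Lefschetz decomposition of $\Db(X)$.
\end{proposition}

The tautological section of $\mc M\boxtimes\cO(1)$ on $\fQ\times_S\Pd$ defines a function $w$ on
\[
\check\fU=\V(\mc M\boxtimes\cO(1))\setminus o(\fS_-\times_S\Pd).
\]
The stack $[\check\fU/\gm]$ is the one denoted $[(U^1_{\mc E^*})_-/\widetilde G]$ in \cite{BDFIK}.

\begin{theorem}\label{thm:dual}
The LG model $(\check\fU,w)$ is a weak homological projective dual of $f$ for this Lefschetz decomposition. More precisely,
\[
\Db(\mc X)=\langle\D(\check\fU,w),\cZ_d^+\boxtimes\Db(\Pd),\dots,\cZ^+_{\mu-1}\boxtimes\Db(\Pd)\rangle,
\]
with admissible components.
\end{theorem}

Now suppose that $Q_-=\emptyset$. For a quotient bundle $\mc V=\mc E^*/\mc U$ of rank $r$, put $\mc W=\mc E/\mc V^*$ and
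\[
X_{\mc W}=X\times_{\PP(\mc E)}\PP(\mc W),\qquad
\mc D_{\mc V}=\D(\op{coh}[Q\times_S\PP(\mc V)/G],w),
\]
where $w$ is the tautological section of $\Theta=\mc M\boxtimes\cO(1)$. In particular, $\mc D_{\mc E^*}=\D(\check\fU,w)$. Since $w$ vanishes over $\fS_+$, the pullback of $i_{+*}\pi_+^*C$ defines an object of $\mc D_{\mc V}$. Let $\cZ_j^-\subset\mc D_{\mc V}$ be the image of $\cC_j$ under this functor. Define
\[
\mc B_i=\langle\cZ_j^-:\mu\leq j<\min(\mu+d,(N-i)d)\rangle\subset\mc D_{\mc E^*},
\]
with the blocks listed by decreasing $j$.

\begin{theorem}\label{thm:sections}
Assume that $Q_-=\emptyset$, and that $X_{\mc W}$ has codimension $r$ in $X$ or is empty.
\begin{itemize}
\item[(a)] Each block $\cZ^-_j$ of $\mc B_i$ is equivalent to $\cC_j$, and there is a dual Lefschetz decomposition
\[
\mc D_{\mc E^*}=\langle\mc B_{N-1}(1-N),\dots,\mc B_1(-1),\mc B_0\rangle.
\]
\item[(b)] If $r<\ell$, then $\Db(X_{\mc W})=\langle\mc D_{\mc V},\mc A_r(1),\dots,\mc A_{\ell-1}(\ell-r)\rangle$.
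\item[(c)] If $r\geq\ell$, then $\mc D_{\mc V}=\langle\mc B_{N-1}(-r),\dots,\mc B_{N-r}(-1),\Db(X_{\mc W})\rangle$.
\end{itemize}
All components are admissible. In \textup{(b)} and \textup{(c)}, the categories $\mc A_i$ and $\mc B_i$ are embedded by restriction.
\end{theorem}

Put $\nu=\mu-d(\ell-1)$. Tensoring with $\mc M$ identifies $\cC_j$ with $\cC_{j+d}$. So the blocks of $\mc B_i$ are copies of $\cZ_0^+,\dots,\cZ^+_{d-1}$ for $i<N-\ell$, and of $\cZ_\nu^+,\dots,\cZ^+_{d-1}$ for $i=N-\ell$. For larger $i$ we have $\mc B_i=0$.

\begin{remark}
These are Theorems 3.1.2 and 3.1.3 of \cite{BDFIK}, without the assumptions that $Q$ is quasi-projective, that $X$ is a proper variety, and that $G\cdot Z$ has an invariant affine cover. We have corrected some indices of the arXiv version. The codimension $r$ is the rank of $\mc V$, not of $\mc U$. The category $\mc A_{\ell-1}$ has $\nu$ blocks rather than $\nu+1$, as projective space already shows, and accordingly $\mc B_{N-\ell}$ has $d-\nu$. The range in (c) is that of \cite[Theorem 6.3]{Kuz}. Finally, \cite{BDFIK} names the blocks of $\mc B_i$ only up to equivalence and lists them in another order. Being admissible, they can be mutated into that order.
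\end{remark}

\subsection{Weights on a total space}\label{sec:weights}

We first establish the comparison from which all three statements follow. Let $\mc F$ be as in Lemma~\ref{lem:total}, with a section $s$, and put
\[
\fU=\V(\mc F),\qquad\cT=\D(\fU,w),\qquad n_+=\eta_+,\qquad n_-=\eta_-+rd.
\]
In this subsection, $A_\pm,\fS_\pm,\mc N_\pm,i_\pm,\pi_\pm$ refer to the wall-crossing of $\fU$, and $\fU_\pm=\fU\setminus\fS_\pm$. Since $w$ vanishes on $\fS_\pm$, we have functors
\[
K_\pm=i_{\pm*}\pi_\pm^*:\Db(\fZ)\to\cT.
\]
For an interval $I\subset\mathbb Z$, possibly empty, let $\cT_I\subset\cT$ consist of the objects with weights in $I$.

We prove the next three lemmas for $\fS_-$ and omit the sign. The proofs do not use that $\fS_-$ lies in the zero section. Replacing $\lambda$ by $\lambda^{-1}$, which negates all weights, therefore gives the statements for $\fS_+$.

\begin{lemma}\label{lem:contract}
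Let $E$ be a locally free factorization of $0$, either on $\fS_-$ with weights $\leq0$, or on $\fS_+$ with weights $\geq0$. Then
\[
\RG(\fS_\pm,E)\to\RG(\fZ,E|_\fZ)
\]
is an isomorphism. Both sides vanish if $0$ is not a weight of $E$.
\end{lemma}

\begin{proof}
First replace $\fS=[A/P]$ by $[A/L]$. The limit map $\rho:A\to Z$ is affine, so $\RG([A/L],E)=\RG(\fZ,(\rho_*E)_0)$, where the subscript denotes weight zero. The ideal $J$ of $Z$ in $A$ has negative weights, so the $J$-adic filtration on $(\rho_*E)_0$ is finite. Its graded pieces are $(J^l/J^{l+1}\otimes E|_Z)_0$. For $l>0$ they are acyclic, because $J^l/J^{l+1}$ is locally free with negative weights. This proves the claim for $[A/L]$.

The \v Cech nerve of the smooth cover $[A/L]\to[A/P]$ has terms $[H^q\times A/L]$, with $L$ acting on $H$ by conjugation. Each $H^q\times A$ is contracted onto $Z$ in the same direction as $A$, so the same argument applies to it. Restriction to $\fZ$ thus identifies the descent diagram computing $\RG(\fS,E)$ with the constant diagram $\RG(\fZ,E|_\fZ)$.
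\end{proof}

It follows that every line bundle $\mc L$ on $\fS_\pm$ satisfies
\begin{equation}\label{eq:line}
\mc L\cong\pi_\pm^*(\mc L|_\fZ).
\end{equation}
Indeed, by the lemma the identity on $\fZ$ extends to a map between the two sides. Its zero locus in $A_\pm$ is closed, $\lambda$-invariant and disjoint from $Z$, hence empty. By the projection formula, tensoring with a line bundle of weight $e$ therefore sends $K_\pm\cC_j$ to $K_\pm\cC_{j+e}$, and likewise $\cZ_j^\pm$ to $\cZ^\pm_{j+e}$.

\begin{lemma}\label{lem:peel}
The functors $K_\pm$ are fully faithful on each $\cC_j$, and
\begin{align}
\cT_{[a,b]}&=\langle K_-\cC_a,\cT_{[a+1,b]}\rangle=\langle\cT_{[a,b-1]},K_-\cC_{b-n_-}\rangle&&\text{if }b-a\geq n_-,\label{eq:minus}\\
\cT_{[a,b]}&=\langle K_+\cC_b,\cT_{[a,b-1]}\rangle=\langle\cT_{[a+1,b]},K_+\cC_{a+n_+}\rangle&&\text{if }b-a\geq n_+.\label{eq:plus}
\end{align}
\end{lemma}

\begin{proof}
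Represent $C\in\cC_a$ by a bounded complex of vector bundles of weight $a$. A locally free resolution of $KC$ restricts on $\fZ$ to a double complex whose $l$-th homology in the direction of the resolution is $C\otimes\bigwedge^l\mc N^*|_\fZ$. The term $l=0$ gives a natural map $\epsilon:(KC)|_\fZ\to C$, and the other terms have weights in $[a+1,a+n]$. So $KC\in\cT_{[a,a+n]}$, and $\epsilon$ is an isomorphism in weight $a$.

Let $F\in\cT$ be locally free with weights $\geq a$. By (F2),
\[
\RHom(F,KC)=\RG(\fS,F^*|_\fS\otimes\pi^*C).
\]
Lemma~\ref{lem:contract} applies to the right side, and shows that $\phi\mapsto\epsilon\circ\phi|_\fZ$ is an isomorphism
\begin{equation}\label{eq:hom}
\Hom(F,KC)\xrightarrow{\ \sim\ }\Hom(F|_\fZ,C).
\end{equation}
Taking $F\in K\cC_a$ gives full faithfulness. Taking $F\in\cT_{[a+1,b]}$ gives semi-orthogonality. For any $F\in\cT_{[a,b]}$, take $C$ to be the summand of weight $a$ in $F|_\fZ$. The projection onto $C$ lifts to a map $F\to KC$ which is an isomorphism in weight $a$, so its cone lies in $\cT_{[a+1,b]}$. This proves the first decomposition.

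Duality negates weights. If $\fS$ has codimension $q$, the only nonzero sheaf $\mc Ext^l(KC,\cO)$ is $i_*(\pi^*C^*\otimes\det\mc N)$, for $l=q$. By \eqref{eq:line}, duality therefore sends $K\cC_j$ to $K\cC_{-j-n}$. The second decomposition is the dual of the first for the potential $-w$ and the interval $[-b,-a]$.
\end{proof}

\begin{lemma}\label{lem:window}
If $I$ has $n_\pm$ elements, then restriction $\cT_I\to\D(\fU_\pm,w)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $F,F'\in\cT_I$ be locally free, so that $E=\sHom(F,F')$ has weights $<n$. The local cohomology of $\cO_\fU$ along $\fS$ is concentrated in one degree, and is an increasing union of sheaves with successive quotients $\op{Sym}^l\mc N\otimes\det\mc N$. These have weights $\leq-n$. By Lemma~\ref{lem:contract}, their tensor products with $E$ have no cohomology. Hence $\RG_\fS(\fU,E)=0$, which is full faithfulness.

Any factorization on $\fU\setminus\fS$ extends to $\fU$. Indeed, choose a coherent graded subsheaf $M$ of its direct image which extends the underlying sheaf, and take $M+\delta M$. The extension lies in $\cT_{[a,b]}$ for some $[a,b]\supset I$. While $[a,b]\neq I$, Lemma~\ref{lem:peel} removes an endpoint outside $I$ by taking a cone with an object supported on $\fS$. This does not change the restriction to $\fU\setminus\fS$.
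\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that $s|_X$ is regular, with zero locus $Y\subset X$. Put $m=\mu-rd$ and fix $c\in\mathbb Z$.
\begin{itemize}
\item[(a)] If $m\geq0$, then $\Db(Y)=\langle\D(\fU_-,w),\cZ^+_c|_Y,\dots,\cZ^+_{c+m-1}|_Y\rangle$.
\item[(b)] If $m\leq0$, then $\D(\fU_-,w)=\langle K_+\cC_{c-m-1}|_{\fU_-},\dots,K_+\cC_c|_{\fU_-},\Db(Y)\rangle$.
\end{itemize}
The functor from $\cC_j$ to the block with index $j$ is an equivalence. The embeddings are $S$-linear and all components are admissible.
\end{proposition}

\begin{proof}
We have $\fU_+=\V(\mc F|_X)$. By Lemma~\ref{lem:window} and Proposition~\ref{prop:koszul},
\[
\cT_I\cong\Db(Y)\ \text{ if }|I|=n_+,\qquad\cT_I\cong\D(\fU_-,w)\ \text{ if }|I|=n_-.
\]
These equivalences are $S$-linear, since complexes from $S$ have weight zero and so preserve $\cT_I$. Note that $n_+-n_-=m$.

For (a), put $a=c-rd$ and apply the second decomposition in \eqref{eq:minus} $m$ times:
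\[
\cT_{[a,a+n_+-1]}=\langle\cT_{[a,a+n_--1]},K_-\cC_a,\dots,K_-\cC_{a+m-1}\rangle.
\]
The restriction of $K_-C$ to $\fU_+$ is $o_*\Upsilon C$. By Proposition~\ref{prop:koszul} and \eqref{eq:line}, it corresponds to $\Upsilon(C\otimes\det\mc F|_\fZ)|_Y[-r]$. Thus $K_-\cC_j$ becomes $\cZ^+_{j+rd}|_Y$, as required. For (b), start from the interval with $n_-$ elements ending at $c-m-1$, and apply the first decomposition in \eqref{eq:plus} $-m$ times.

In either case, a component is the image under restriction of some $K_\mp\cC_j$ or of $\cT_I$ for the shorter interval $I$. This image does not depend on the position of the longer interval. By moving the longer interval, Lemma~\ref{lem:peel} exhibits the component as the first term of one decomposition and the last term of another. Hence it is admissible.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:lef}]
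Proposition~\ref{prop:compare}(a) with $\mc F=0$ shows that $\Upsilon$ is fully faithful on every $\cC_c$. For $c=0$ it gives
\[
\Db(X)=\langle\Db([Q_-/G]),\cZ_0^+,\dots,\cZ^+_{\mu-1}\rangle.
\]
Group the blocks $d$ at a time, using $\cZ_j^+(1)=\cZ^+_{j+d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Replace $S$ by $\Pd$ and $Q$ by $Q\times_S\Pd$. The loci $Z$ and $A_\pm$ are replaced by their preimages, so we have an elementary wall-crossing with the same $\mu$. By the projective bundle formula \cite{Orl93,BS}, the weight $j$ part of $\Db(\fZ\times_S\Pd)$ is generated by the objects $C\boxtimes\cO(l)$ with $C\in\cC_j$. Since $\Upsilon$ commutes with exterior products, $\cZ_j^+$ is replaced by $\cZ_j^+\boxtimes\Db(\Pd)$.

Take $\mc F=\mc M\boxtimes\cO(1)$ with its tautological section. Then $Y=\mc X$, $\fU_-=\check\fU$ and $m=\mu-d$. Proposition~\ref{prop:compare}(a) with $c=d$ gives the decomposition and its $\Pd$-linearity.
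\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Take $\mc F=\mc M\otimes\mc V$ on $\fQ$, with the section given by $\mc V^*\subset\mc E\to\mc M$. Then $Y=X_{\mc W}$ and $m=\mu-rd$. As $Q_-=\emptyset$, the stack $\fU_-$ is the complement of the zero section. So
\[
[\fU_-/\gm]=\PP(\mc M\otimes\mc V)=\fQ\times_S\PP(\mc V),
\]
with $\Theta=\mc M\boxtimes\cO(1)$. Hence $\D(\fU_-,w)=\mc D_{\mc V}$ and $K_+\cC_j|_{\fU_-}=\cZ_j^-$. Tensoring with $\Theta$ is the shift $[2]$, so
\[
\cZ_j^-(-1)=\cZ_j^-\otimes\mc M=\cZ^-_{j+d}.
\]
We now apply Proposition~\ref{prop:compare} and group the blocks $d$ at a time.

(a) For $\mc V=\mc E^*$ we have $Y=\emptyset$. Then $m\leq0$, since otherwise $\cC_0\neq0$ would embed in $\Db(\emptyset)$. With $c=\mu$ we obtain the blocks $\cZ_j^-$ for $\mu\leq j<Nd$. These are exactly the blocks of the categories $\mc B_i(-i)$.

(b) Here $m>0$. With $c=d$ we obtain the blocks $\cZ_j^+|_Y$ for $d\leq j<\mu-(r-1)d$. These are the restrictions of the blocks of $\mc A_r(1),\dots,\mc A_{\ell-1}(\ell-r)$.

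(c) Here $m\leq0$. With $c=\mu+d$ we obtain the blocks $\cZ_j^-$ for $\mu+d\leq j<(r+1)d$. Their objects are flat pullbacks from $\fQ$, so they are the restrictions of the blocks of $\mc B_{N-r}(-1),\dots,\mc B_{N-1}(-r)$.

It remains to see that restriction is fully faithful on the whole of $\mc A_i$ for $i\geq r$, and of $\mc B_i$ for $i\geq N-r$. These categories are stable under tensoring with bundles from $S$. For $1\leq l\leq i$ we have
\[
\RHom(\mc A_i,\mc A_i(-l))=0,\qquad\RHom(\mc B_i,\mc B_i(-l))=0,
\]
by Proposition~\ref{prop:lef} and part (a). Apply Lemma~\ref{lem:restrict} to $\mc V\otimes f^*\cO(1)$, of rank $r$, and to $\mc U^*(1)$, of rank $N-r$.
\end{proof}

\subsection{An example: projective bundles}

Let $\mc P$ be a globally generated bundle of rank $n\geq2$ on a smooth projective variety $B$. Take $Q=\V(\mc P)$, with $G=\gm$ acting by dilation and $\lambda(t)=t^{-1}$. Then $A_+=Z$ is the zero section and $A_-=Q$. Thus
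\[
X=\PP(\mc P),\qquad Q_-=\emptyset,\qquad\mu=n,\qquad\cZ_j^+=\Db(B)\otimes\cO(j).
\]
Let $S$ be a point, $\mc E=H^0(B,\mc P)$ and $\mc M=\cO(1)$. The dual is the model of Section~\ref{sec:LG} for the evaluation section of $\mc P\boxtimes\cO(1)$ on $B\times\Pd$. By Proposition~\ref{prop:koszul}, its category is the derived category of the incidence variety $\{(b,\sigma):\sigma(b)=0\}$, in agreement with \cite[\S8]{Kuz}.

\section{Homological Projective Duality for Veronese embeddings}

Let $\mc P$ be a vector bundle of rank $n$ on a smooth variety $S$, and let $1\leq d\leq n$. Put $\mc E=\op{Sym}^d\mc P$ and let $f:\PP(\mc P)\to\PP(\mc E)$ be the relative Veronese embedding. The following is \cite[Theorem 4.1]{BDFIK}, with the indices of Theorem~\ref{thm:sections}.

\begin{corollary}
Let $w$ be the universal form of degree $d$. The LG model $([\V(\mc P)\times_S\Pd/\gm],w)$ is a weak homological projective dual of $f$ for the Lefschetz decomposition with
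\[
\mc A_i=\langle\Db(S)\otimes\cO_{\PP(\mc P)}(j):0\leq j<\min(d,n-id)\rangle.
\]
It has the dual Lefschetz decomposition of Theorem~\ref{thm:sections}\textup{(a)}, with every block equivalent to $\Db(S)$. Every complete linear section, smooth or not, satisfies Theorem~\ref{thm:sections}\textup{(b)} or \textup{(c)}, with $\ell=\lceil n/d\rceil$.
\end{corollary}

\begin{proof}
Use the wall-crossing of the preceding example with $B=S$, and take $\mc M=\cO(d)$ with the tautological map $\op{Sym}^d\mc P\to\mc M$. Then $\mu=n$, $Q_-=\emptyset$ and $\cC_j\cong\Db(S)$. Apply Theorems~\ref{thm:dual} and~\ref{thm:sections}.
\end{proof}

\end{document}
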